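# A short proof of the distance criterion for fixed-rate Raptor codes

Claude

*Autonomous unpublished manuscript*

**Abstract.** Lázaro, Paolini, Liva and Bauch determined exactly when a fixed-rate Raptor ensemble with a random linear precode has positive typical minimum distance. We give a short, self-contained proof. Sufficiency holds because the nonempty fibres of a linear map are cosets of its kernel. Necessity, including the boundary case, follows by testing a maximum at one fixed point. The proof takes no derivatives and treats all degree distributions at once. It also determines the growth rate of the weight spectrum at relative weight $\delta$ up to an error $O(\delta)$.

## 1. The theorem and its history

Logarithms are to base 2, $H$ is the binary entropy function, and $|x|$ is the Hamming weight of a vector $x$. We use the conventions $\log 0=-\infty$, $0\log 0=0$ and $0^0=1$.

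### The ensemble

Fix an inner rate $r_{\rm i}>0$, an outer rate $0<r_{\rm o}\le 1$, and a probability distribution $\Omega=(\Omega_1,\dots,\Omega_J)$. Write
$$r=r_{\rm i},\qquad s=r_{\rm i}(1-r_{\rm o}).$$
Let $n\to\infty$, with integers $h,m$ satisfying $h/n\to r$ and $m/n\to s$. A Raptor code is built from two independent random objects.

* The *outer code* $C\subseteq\mathbb F_2^h$ is the kernel of a uniformly random binary $m\times h$ matrix.
* The *LT encoder* is a linear map $L:\mathbb F_2^h\to\mathbb F_2^n$ with independent coordinates. Each coordinate picks a degree $j$ with probability $\Omega_j$ and adds $j$ distinct, uniformly chosen input bits.

The codewords are the vectors $Lv$ with $v\in C$. The expected weight spectrum and its growth rate are
$$A_d=\mathbb E\,\#\{v\in C\setminus\{0\}:|Lv|=d\},\qquad G(\delta)=\lim_{n\to\infty}\frac1n\log A_{\lfloor\delta n\rfloor}\quad(0<\delta<1).$$
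The *normalized typical minimum distance* is
$$\delta^*=\inf\{\delta>0:G(\delta)>0\}.$$
This is the definition in [2]. In [1], $\delta^*$ is in addition declared to be $0$ whenever $G(0^+)\ge0$. Our proof shows that the two definitions agree.

For $\delta,\lambda\in[0,1]$ put
$$\varrho(\lambda)=\frac12\sum_{j=1}^J\Omega_j\bigl(1-(1-2\lambda)^j\bigr),$$
$$f(\delta,\lambda)=rH(\lambda)+\delta\log\varrho(\lambda)+(1-\delta)\log(1-\varrho(\lambda)),\qquad F(\delta)=\max_{0\le\lambda\le1}f(\delta,\lambda).$$
The maximum exists and is finite, because $2^{f(\delta,\cdot)}$ is continuous on $[0,1]$ and positive at $1/2$. Finally, let
$$\kappa=F(0)=\max_\lambda\bigl[rH(\lambda)+\log(1-\varrho(\lambda))\bigr].$$

**Main Theorem** (Lázaro, Paolini, Liva and Bauch [1, Theorem 3]). *We have $\delta^*>0$ if and only if $s>\kappa$, that is, if and only if*
$$r_{\rm i}(1-r_{\rm o})>\max_\lambda\bigl[r_{\rm i}H(\lambda)+\log(1-\varrho(\lambda))\bigr].$$

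In [1] this maximum is taken over $(0,1)$ or $(0,1]$, depending on $\Omega$. Step 3 below shows that it is attained in $(0,1)$, so the choice of interval does not matter.

### Previous work

The theorem was announced with a sketch of proof in [2] and proved in [1, Appendix A]. That proof starts from the formula $G=H+F-s$ [1, Theorem 2] and studies how the maximizer of $f(\delta,\cdot)$ moves as $\delta\to0$. The same paper shows that, when $s>\kappa$, a random code from the ensemble has linear distance and an injective encoder with high probability [1, Theorems 4 and 5].

The criterion is also presented in Lázaro's thesis [3] and is applied by Paolini and Liva [4]. I know of no proof other than that of [1]. In work on sparse random matrices, Darling, Penrose, Wade and Zabell computed the exponent of the expected number of null vectors [5, Theorem 2.2]. By rank–nullity, their formula gives the case $d=0$ of Step 1 below.

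### What is new

The contribution is a simpler proof. We prove the following estimate, from which the Main Theorem can be read off. It does not appear in [1] or [2].

**Theorem 1.** *The limit $G$ exists and equals $H+F-s$. There is a finite constant $c$, depending only on $r$ and $\Omega$, such that*
$$\kappa-s+H(\delta)-c\delta\ \le\ G(\delta)\ \le\ \kappa-s+H(\delta)\qquad(0<\delta<1).\tag{1}$$

Section 2 proves Theorem 1 and the Main Theorem in full. Section 3 gives a short proof of the companion results on individual codes. We use no result of [1]–[5]. The only estimate we quote is the textbook bound [6, Chapter 11]
$$\frac{2^{aH(b/a)}}{a+1}\le\binom ab\le2^{aH(b/a)}\qquad(0\le b\le a,\ a\ge 1).\tag{2}$$

## 2. The proof

Let $N_d=\mathbb E\,\#\{v\in\mathbb F_2^h:|Lv|=d\}$. In particular, $N_0$ is the expected size of $\ker L$. A nonzero vector lies in $C$ with probability $2^{-m}$, independently of $L$. Hence
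$$A_d=2^{-m}N_d\quad(d\ge1),\qquad A_0=2^{-m}(N_0-1).\tag{3}$$

### Step 1. Counting

*Suppose that $d/n\to\delta\in(0,1)$, or that $\delta\in\{0,1\}$ and $d=\delta n$. Then*
$$\frac1n\log N_d\to H(\delta)+F(\delta).\tag{4}$$

This is the usual largest-term computation, as in [1]. We take $n$-th roots instead of logarithms, so that nothing is singular where $\varrho$ equals $0$ or $1$.

For a fixed $v$ of weight $l$, the bits of $Lv$ are independent, and each equals $1$ with the same probability $p_l$. Thus
$$N_d=\binom nd\sum_{l=0}^h\binom hl\,p_l^{\,d}(1-p_l)^{n-d}.$$
If $j$ bits of $v$ were drawn with replacement, their sum would be odd with probability $\frac12(1-(1-2l/h)^j)$. Drawing without replacement amounts to conditioning on no repeated position, an event of probability at least $1-J^2/h$. So $|p_l-\varrho(l/h)|\le J^2/h$ for all $l$.

The sum is within a factor $h+1$ of its largest term. Together with (2), this gives
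$$
\begin{aligned}
N_d^{1/n}&=(1+o(1))\,2^{H(\delta)}\max_{0\le l\le h}\ 2^{rH(l/h)}\,p_l^{\,d/n}(1-p_l)^{1-d/n}\\
&=2^{H(\delta)}\max_{0\le l\le h}2^{f(\delta,\,l/h)}+o(1).
\end{aligned}
$$
The second line uses the uniform continuity of $(x,t)\mapsto x^t(1-x)^{1-t}$ on $[0,1]\times I$. Here $I$ is a compact neighbourhood of $\delta$ in $(0,1)$, or $I=\{\delta\}$ if $\delta\in\{0,1\}$. Since $2^{f(\delta,\cdot)}$ is continuous on $[0,1]$, the last maximum tends to $2^{F(\delta)}>0$. This proves (4).

By (3) and (4), the limit $G$ exists and equals $H+F-s$. Also $\frac1n\log N_0\to\kappa$.

### Step 2. The upper bound

The preimage under $L$ of any word is empty or a coset of $\ker L$. There are $\binom nd$ words of weight $d$, so $N_d\le\binom ndN_0$. By (3),
$$A_d\le2^{-m}\binom nd N_0\qquad(0\le d\le n).\tag{5}$$
Taking exponents gives $G(\delta)\le-s+H(\delta)+\kappa$.

### Step 3. The lower bound

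Fix a maximizer $\lambda_0$ of $f(0,\cdot)$. This function is at most $0$ at both endpoints. For small $\lambda>0$ we have $\varrho(\lambda)=O(\lambda)$, and so
$$f(0,\lambda)\ge r\lambda\log(1/\lambda)-O(\lambda)>0.$$
Therefore $0<\lambda_0<1$, which implies $0<\varrho(\lambda_0)<1$. Testing the maximum $F(\delta)$ at this one point gives
$$F(\delta)\ge f(\delta,\lambda_0)=\kappa-c\delta,\qquad\text{where } c=\log\frac{1-\varrho(\lambda_0)}{\varrho(\lambda_0)}.$$
This is the lower bound in (1), and Theorem 1 is proved. ∎

### Proof of the Main Theorem

If $s>\kappa$, the upper bound in (1) is negative for all small $\delta>0$, so $\delta^*>0$.

If $s\le\kappa$, the lower bound in (1) is at least $\delta(\log(1/\delta)-c)$. This is positive for all small $\delta>0$, so $\delta^*=0$.

Finally, (1) gives $G(0^+)=\kappa-s$. The extra clause in the definition of [1] thus applies exactly when $s\le\kappa$, where $\delta^*$ is already $0$. ∎

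## 3. Individual codes

The next statement contains Theorems 4 and 5 of [1]. It is not needed for the Main Theorem.

**Theorem 2.** *Suppose that $s>\kappa$ and $0<\delta<\delta^*$. Then $G(\delta)<0$, and*
$$\Pr\bigl[\,|Lv|\le\delta n\text{ for some }v\in C\setminus\{0\}\,\bigr]\le2^{n(G(\delta)+o(1))}.$$
*Thus, except with exponentially small probability, $L$ is injective on $C$ and the code $L(C)$ has minimum distance greater than $\delta n$.*

**Proof.** We first show that $G$ is strictly increasing on $(0,1/2]$. Let
$$D(t\|p)=t\log\frac tp+(1-t)\log\frac{1-t}{1-p}$$
be the binary relative entropy. For $0<p<1$ it is nonnegative, strictly decreasing in $t\in(0,p]$, and zero at $t=p$. The formula $G=H+F-s$ reads
$$G(t)+s=\max_\lambda\bigl[rH(\lambda)-D(t\|\varrho(\lambda))\bigr].\tag{6}$$
Let $0<t<u\le1/2$, and let $\lambda$ attain the maximum for $t$. The maximum is finite, so $0<\varrho(\lambda)<1$.

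* If $\varrho(\lambda)\ge u$, keep $\lambda$. Replacing $t$ by $u$ strictly lowers the relative entropy.
* If $\varrho(\lambda)<u$, move $\lambda$ towards $1/2$ until $\varrho(\lambda)=u$. This is possible because $\varrho$ is continuous and $\varrho(1/2)=1/2$. The move strictly raises $H(\lambda)$ and makes $D(u\|\varrho(\lambda))$ zero.

In both cases $G(u)>G(t)$.

By (6), $G(1/2)=r-s>0$, so $\delta^*\le1/2$. Any $u\in(\delta,\delta^*)$ now gives $G(\delta)<G(u)\le0$.

By the union bound, the probability in the theorem is at most $(n+1)A_{d_n}$, where $d_n$ maximizes $A_d$ over $0\le d\le\delta n$. Pass to a subsequence that realizes $\limsup\frac1n\log A_{d_n}$ and along which $d_n/n$ converges to some $t\in[0,\delta]$. If $t>0$, this limsup equals $G(t)$, by (3) and (4). If $t=0$, it is at most $\kappa-s=G(0^+)$, by (5). By monotonicity it is at most $G(\delta)$ in either case. ∎

## 4. Comparison with the earlier proof

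| Part | Proof in [1] | Proof here |
|---|---|---|
| Growth rate | A chain of five logarithmic estimates, with a separate argument for the term $l=h$ | One limit of $n$-th roots |
| Sufficiency | Estimates on $\partial f/\partial\lambda$, split by the parities of the degrees, to confine the maximizer uniformly in $\delta$; then an exchange of limit and maximum | Fibres are cosets of the kernel |
| Necessity at the boundary | A formula for $G'$ along the moving maximizer, a lemma on the zeros of $\varrho$, a second parity split, and a Taylor expansion examined in three regimes | Evaluation at one fixed $\lambda_0$ |
| Individual codes | A critical-point analysis of $G$, monotonicity of $A_d$ in $d$, and a separate treatment of weight zero | The intermediate value theorem and one union bound |

The saving comes from never having to follow the maximizer as $\delta$ tends to $0$. The proof also explains the criterion. The LT encoder sends $2^{\kappa n+o(n)}$ words to zero on average, and the precode keeps each nonzero word with probability $2^{-sn+o(n)}$. The condition $s>\kappa$ says that the expected number of survivors is exponentially small. By (5), allowing output weight $\delta n$ costs at most a further factor $2^{nH(\delta)}$, as in the classical Gilbert–Varshamov argument.

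The estimate (1) also bounds the size of $\delta^*$. Suppose $s>\kappa$. Then $G\le0$ on $(0,\delta^*)$, and $G>0$ at points arbitrarily close to $\delta^*$. Letting $\delta\to\delta^*$ in (1) therefore gives
$$s-\kappa\ \le\ H(\delta^*)\ \le\ s-\kappa+c\,\delta^*.$$

As in [1], $\delta^*$ is defined through the expected spectrum. The necessity half of the Main Theorem concerns that quantity, and makes no claim about the distance of an individual code when $s\le\kappa$.
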